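# A short elementary proof of the Nazarov–Peres–Shmerkin theorem on convolutions of Cantor measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nazarov, Peres and Shmerkin proved that the convolution of two Cantor measures with multiplicatively independent ratios has the largest possible correlation dimension, for every relative scaling. We give a proof of about a page. It uses conditional probability, the Cauchy–Schwarz and AM–GM inequalities, and the equidistribution of the multiples of an irrational number. It needs no subadditive cocycle, subadditive ergodic theorem, projection theorem or inverse theorem. For algebraic ratios, away from the critical case, it also gives a rate of convergence.

## 1. Introduction

For $0<a<1$, let $\mu_a$ be the law of $(1-a)\sum_{j\ge0}\omega_ja^j$, where the $\omega_j$ are independent and uniform on $\{0,1\}$. For $a<1/2$ this is the natural measure on the central Cantor set $C_a$. Put
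$$\nu_{a,b}^\lambda=\mu_a*(\mu_b\circ S_\lambda^{-1}),\qquad S_\lambda(x)=\lambda x .$$
The correlation integral of a probability measure $\nu$ on $\mathbb R$ is
$$\mathcal C_\nu(r)=\int\nu([x-r,x+r])\,d\nu(x).$$
The lower and upper limits of $\log\mathcal C_\nu(r)/\log r$ as $r\to0$ are denoted $\underline D(\nu)$ and $\overline D(\nu)$. When they agree, their value is the correlation dimension $D(\nu)$. Since $\mathcal C_\nu$ is monotone, both can be computed along any geometric sequence $r=\delta^K$ with $0<\delta<1$.

Write $d_a=D(\mu_a)$. We check below that this exists, and that $d_a=\log2/\log(1/a)$ for $a\le1/2$. Thus $d_a=\dim_HC_a$ for $a<1/2$.

**Theorem 1** (Nazarov–Peres–Shmerkin [NPS, Theorem 1.1]). *Let $0<a,b<1$ with $\log b/\log a$ irrational. Then for every $\lambda\ne0$,*
$$D(\nu_{a,b}^\lambda)=\min(d_a+d_b,1).$$

In [NPS] the theorem is stated for $0<a,b<1$, while the definitions and the proof assume $a,b<1/2$. We prove it on the whole range, with $d_a$ as above. For $a,b<1/2$, the Hausdorff and packing dimensions of $\nu=\nu_{a,b}^\lambda$ have the same value, by the standard inequalities
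$$\underline D(\nu)\le\dim_H\nu\le\dim_P\nu\le\dim_P(C_a+\lambda C_b)\le\min(d_a+d_b,1).$$

### Earlier proofs

The proof in [NPS] covers $C_a\times C_b$ by two families of rectangles. Adapting [PSo], it shows that the $L^2$ sums of the projected measures form a submultiplicative cocycle over an irrational rotation. It replaces this cocycle by a continuous one, and then applies Kingman's subadditive ergodic theorem, Furman's theorem on uniquely ergodic systems, and Marstrand's projection theorem.

Galicer, Saglietti, Shmerkin and Yavicoli [GSSY] clarified this scheme and extended it to random and overlapping measures, for $L^q$ dimensions with $1<q\le2$. They include a short proof of the Furman-type bound. To my knowledge, this scheme has been the simplest route to Theorem 1.

Shmerkin [Sh] treated all $q>1$, and Corso and Shmerkin [CS] simplified his argument. Both papers use a subadditive cocycle together with an inverse theorem from additive combinatorics. Shmerkin and Usuki [SU] recently adapted that machinery to non-homogeneous systems.

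The analogous statements for Hausdorff dimension are due to Peres and Shmerkin [PSh] for sets, and to Hochman and Shmerkin [HS] for general invariant measures. Glasscock, Moreira and Richter [GMR] gave a combinatorial proof for invariant sets. These statements do not give a lower bound for correlation dimension. The related slicing theorem of [Sh] also has ergodic-theoretic proofs, by Wu [Wu] and Austin [Au].

### What is new

The contribution is the proof in Section 2, which rests on two observations.

1. The correlation integral is the probability that one random series lands near $0$. To do so, its partial sums must pass through a sequence of shrinking gates. The chain rule for conditional probabilities then bounds it by a product. This replaces the rectangles, the covering lemmas and the cocycle inequality.
2. AM–GM turns that product into an average, which can be moved inside the expectation. For each sample point, it remains only to count the visits of a rotation to one interval. This replaces the continuity argument and the theorems of Kingman, Furman and Marstrand. No statement about almost every $\lambda$ is needed.

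The underlying picture, that zooming in rotates the slope and that a typical slope is good, is that of [PSh, NPS]. The splitting of the series into a head and an independent tail is the convolution structure used in [Sh]. The lemma below is a standard fact about concentration functions. Step 3 is the elementary estimate behind Kaufman's proof [Ka] of Marstrand's theorem. We prove each of these where it is used.

As a by-product, Section 4 gives an explicit error term, which I have not seen elsewhere.

## 2. Proof of Theorem 1

Call a random variable a *difference* if it has the law of $V-V'$, where $V$ and $V'$ are independent and identically distributed. Up to a constant, a difference is most concentrated at the origin.

**Lemma.** *If $W$ is a difference, $r>0$, and $J$ is an interval of length $Lr$, then*
$$\mathbf P(W\in J)\le(L+3)\,\mathbf P(|W|\le r).$$

*Proof.* Take $W=V-V'$. Let $N=\lfloor V/r\rfloor$, $N'=\lfloor V'/r\rfloor$ and $p_j=\mathbf P(N=j)$. For every integer $l$, Cauchy–Schwarz gives
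$$\mathbf P(N-N'=l)=\sum_jp_{j+l}\,p_j\le\sum_jp_j^2=\mathbf P(N=N')\le\mathbf P(|W|\le r).$$
Since $|N-N'-W/r|<1$, the event $W\in J$ allows at most $L+3$ values of $l$. ∎

**Setup.** Let $\xi_j,\eta_j$ $(j\ge0)$ be independent copies of $\omega_0-\omega_1$, and put
$$X=(1-a)\sum_{j\ge0}\xi_ja^j,\qquad Y=(1-b)\sum_{j\ge0}\eta_jb^j,\qquad Z=X+\lambda Y.$$
Then $|X|,|Y|\le1$, and $X+tY$ is a difference for every real $t$. For $\nu=\nu_{a,b}^\lambda$ we have
$$\mathcal C_\nu(r)=\mathbf P(|Z|\le r).$$
Since $Y$ is symmetric, we may assume $\lambda>0$. Since $Z=\lambda(Y+\lambda^{-1}X)$, we may assume $\lambda\ge1$, after exchanging $a$ and $b$ if necessary.

If $a\le1/2$, then $\mu_a$ is carried by $2^n$ non-overlapping intervals of length $a^n$ and mass $2^{-n}$. A ball of radius $a^n$ centred in the support contains one of them and meets at most four. Hence
$$2^{-n}\le\mathcal C_{\mu_a}(a^n)\le4\cdot2^{-n},\tag{1}$$
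and $d_a=\log2/\log(1/a)$. (For $a>1/2$, the existence of $d_a$ is shown at the end of this section.) Put $d=d_a+d_b$ and $M=\max(|X|,|Y|)$. By independence,
$$\mathbf P(M\le r)=\mathcal C_{\mu_a}(r)\,\mathcal C_{\mu_b}(r)=r^{d+o(1)}\qquad(r\to0).\tag{2}$$

**Upper bound.** Since $|Z|\le(1+\lambda)M$, (2) gives $\overline D(\nu)\le d$. The Lemma with $J=[-1-\lambda,1+\lambda]$ gives $1\le\bigl(2(1+\lambda)/r+3\bigr)\mathcal C_\nu(r)$, so $\overline D(\nu)\le1$.

**Lower bound.** Fix $0<s<\min(d,1)$; if $d=0$ there is nothing to prove. Fix also $n\ge1$, and write
$$\delta=a^n=b^\theta,\qquad\lambda=b^u.$$
Here $\theta>0$ is irrational and $u\le0$. For $k\ge0$, let $u_k\in[0,1)$ be the fractional part of $u-k\theta$.

*Step 1: gates.* The integers $m_k=\lceil k\theta-u\rceil$ are nonnegative and nondecreasing, and $\lambda b^{m_k}=\delta^kb^{u_k}$. Let $H_k$ be the sum of the terms of $Z$ that involve $\xi_j$ with $j<kn$ or $\eta_j$ with $j<m_k$. The remaining terms form the same two series, rescaled, so
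$$Z=H_k+\delta^kW_k,$$
where $W_k$ has the law of $X+b^{u_k}Y$ and is independent of $(H_0,\dots,H_k)$. In particular $|W_k|\le2$.

Let $E_k$ be the event $|H_k|\le3\delta^k$. If $|Z|\le\delta^K$, then all of $E_1,\dots,E_K$ occur.

On the other hand, $E_{k+1}$ implies $|Z|\le5\delta^{k+1}$. This puts $W_k$ in the interval of length $10\delta$ centred at $-\delta^{-k}H_k$. By independence and the Lemma,
$$\mathbf P(E_{k+1}\mid H_0,\dots,H_k)\le13\,\mathbf P(|X+b^{u_k}Y|\le\delta).$$
Since $H_0,\dots,H_k$ determine $E_1,\dots,E_k$, these bounds multiply:
$$\mathcal C_\nu(\delta^K)\le\prod_{k=0}^{K-1}13\,\mathbf P(|X+b^{u_k}Y|\le\delta).\tag{3}$$

*Step 2: AM–GM.* The random set
$$I=\{v\in[0,1):|X+b^vY|\le\delta\}$$
is an interval, possibly empty, because $v\mapsto X+b^vY$ is monotone. The $k$th factor in (3) is $13\,\mathbf P(u_k\in I)$. By AM–GM,
$$\mathcal C_\nu(\delta^K)^{1/K}\le13\,\mathbf E\,\frac{\#\{0\le k<K:u_k\in I\}}{K}.\tag{4}$$
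Since $\theta$ is irrational, the sequence $(u_k)$ is equidistributed: it visits each subinterval of $[0,1)$ with frequency equal to the length of that interval. By bounded convergence, the right side of (4) tends to $13\,\mathbf E|I|$ as $K\to\infty$.

*Step 3: the interval is short.* Let $c=4/(b\log(1/b))$, so that $c>2$. We claim that
$$|I|\le\min(1,c\delta/M).\tag{5}$$
This is clear if $I$ is empty or $M\le2\delta$. Otherwise $|X|\le|Y|+\delta$, so $|Y|\ge M-\delta\ge M/2$. The derivative of $v\mapsto X+b^vY$ on $[0,1)$ then has modulus at least $b\log(1/b)M/2=2M/c$. The function varies by at most $2\delta$ on $I$, which proves (5).

As $s<1$, (5) gives $|I|\le(c\delta/M)^s$. As $s<d$, (2) gives $M>0$ almost surely and
$$\mathbf EM^{-s}\le\sum_{j\ge0}2^{(j+1)s}\,\mathbf P(M\le2^{-j})<\infty.$$

*Conclusion.* The constant $A=13c^s\,\mathbf EM^{-s}$ does not depend on $n$. Steps 2 and 3 give
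$$\limsup_{K\to\infty}\mathcal C_\nu(\delta^K)^{1/K}\le A\delta^s,\qquad\text{that is,}\qquad\underline D(\nu)\ge s-\frac{\log A}{n\log(1/a)}.$$
Let $n\to\infty$, and then $s\uparrow\min(d,1)$. ∎

**Existence of $d_a$ for $a>1/2$.** This is known [PSo], and it also follows from Step 1, which used neither (2) nor irrationality. With all $\eta_j$ set to $0$, (3) reads $\mathcal C_{\mu_a}(a^{nK})\le(13\,\mathcal C_{\mu_a}(a^n))^K$. Hence
$$\underline D(\mu_a)\ge\frac{\log(13\,\mathcal C_{\mu_a}(a^n))}{\log a^n}\qquad\text{for every }n.$$
Taking the upper limit in $n$ gives $\underline D(\mu_a)\ge\overline D(\mu_a)$. The Lemma gives $\overline D(\mu_a)\le1$, as in the upper bound above.

## 3. Two remarks

**Density suffices.** The only result quoted above, beyond basic probability, is the equidistribution of $(u_k)$. It can be replaced by the density of $\theta\mathbb Z$ modulo $1$.

Suppose $0<|I|<1$, and let $N$ be the largest integer with $N|I|<1$. By density, $I$ has $N$ translates by multiples of $\theta$ that are disjoint modulo $1$. The points $u_0,\dots,u_{K-1}$ visit each translate as often as they visit $I$, up to an error bounded independently of $K$. So the upper frequency of visits to $I$ is at most $1/N\le2|I|$. The bound $2|I|$ is trivial when $|I|$ is $0$ or $1$. By the reverse Fatou lemma, the proof goes through with $2A$ in place of $A$.

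**Other digits.** Apart from the explicit value of $d_a$ in (1), we used only that the digits of each series are independent, identically distributed and lie in $[0,1]$. The same proof therefore gives
$$D\bigl(\mu*(\mu'\circ S_\lambda^{-1})\bigr)=\min(D(\mu)+D(\mu'),1)\qquad(\lambda\neq0)$$
for any two homogeneous self-similar measures with ratios $a,b\in(0,1)$ and $\log b/\log a\notin\mathbb Q$. Arbitrary weights and overlaps are allowed. This recovers the corresponding case of [GSSY].

## 4. A rate of convergence

This section is not needed for Theorem 1. Since (4) holds for every finite $K$, a discrepancy bound turns it into an explicit estimate.

**Theorem 2.** *Let $0<a,b\le1/2$ with $d=d_a+d_b\ne1$, and put $\gamma=\min(d,1)$. Suppose there are $\kappa,\tau>0$ such that*
$$|p\log a-q\log b|\ge\kappa(|p|+|q|)^{-\tau}\qquad\text{for all }(p,q)\in\mathbb Z^2\setminus\{0\}.\tag{6}$$
*Then for each $\lambda\ne0$ there is $C$ such that, for all small $r$,*
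$$C^{-1}r^\gamma\le\mathcal C_{\nu_{a,b}^\lambda}(r)\le r^{\gamma-C/\log\log(1/r)}.$$

Condition (6) holds whenever $a$ and $b$ are algebraic and $\log b/\log a$ is irrational [Ba, Theorem 3.1]. In particular, the theorem applies to $a=1/4$, $b=1/3$.

*Proof.* We keep the notation and reductions of Section 2. The letter $C$ denotes constants independent of $n$, $K$ and $r$. By (1), $\mathbf P(M\le r)$ is comparable to $r^d$ for $r\le1$. The two estimates in the paragraph "Upper bound" then give the left inequality. Also, by (5) and $d\ne1$,
$$\mathbf E|I|\le\int_0^1\mathbf P(M\le c\delta/t)\,dt\le\int_0^1\min\bigl(1,C(\delta/t)^d\bigr)\,dt\le C\delta^\gamma.$$

The Erdős–Turán inequality [KN, Chapter 2, Theorem 2.5] states that, for every interval $I\subset[0,1)$ and every integer $Q\ge1$,
$$\left|\frac{\#\{0\le k<K:u_k\in I\}}K-|I|\right|\le\frac CQ+\frac CK\sum_{q=1}^Q\frac1q\left|\sum_{k=0}^{K-1}e^{2\pi iqu_k}\right|.$$
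The inner sum is geometric. Its modulus is at most $1/\operatorname{dist}(q\theta,\mathbb Z)$, which is at most $C(qn)^\tau$ by (6). So the right side is at most $C/Q+C(Qn)^\tau/K$. Take $Q=\lceil1/\delta\rceil$ and note that $n\le C/\delta$. The error is then at most $C\delta$ once $K\ge\delta^{-2\tau-1}$. Hence (4) gives
$$\mathcal C_\nu(\delta^K)\le(C\delta^\gamma)^K\qquad\text{for }K\ge\delta^{-2\tau-1}.$$

Given a small $r$, put $T=\log(1/r)$. Choose the largest $n$ with $a^{-n}\le T^{1/(2\tau+2)}$, and let $K=\lfloor T/\log(1/\delta)\rfloor$. Then
$$\delta^{-2\tau-1}\le K\le CT/\log T\qquad\text{and}\qquad r\le\delta^K\le r/\delta.$$
Therefore $\mathcal C_\nu(r)\le C^K(r/\delta)^\gamma\le r^\gamma e^{CT/\log T}$, which is the right inequality. ∎
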